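\documentclass[a4paper, 11pt, leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[textwidth=16cm,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\csubset}{\subset\!\subset}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\PR}{\mathbb{R}\mathrm{P}^2}
\newcommand{\loc}{\mathrm{loc}}

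\title{Line and point defects of manifold-constrained minimisers\\
of subquadratic energies: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 Canevari and Orlandi proved that, for $1<p<2$, the singular set of a
 minimising $p$-harmonic map from a three-dimensional domain to the real
 projective plane is the union of a $1$-dimensional set and a set of
 isolated points. We give a short proof that uses no flat chains and no
 approximation or lifting theory for Sobolev maps. Near a non-isolated
 singularity, two blow-ups produce a non-contractible loop, and every disc
 spanning such a loop contains a singular point. The proof covers all the
 energies and targets of the original theorem, and also non-abelian
 quotients of spheres.
\end{abstract}

\section{Introduction}
\label{sect:intro}

The state of a nematic liquid crystal is described, in the simplest continuum
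models, by assigning to each point of a domain $\Omega\subseteq\R^3$ the
unoriented direction along which the molecules tend to lie. This gives a map
into the real projective plane, which we realise as
\[
 \PR = \left\{\n\otimes\n - \tfrac{1}{3}\mathbf{I}\colon \n\in\Sp^2\right\}
 \subseteq\R^{3\times 3}.
\]
Experiments show both point defects and line defects. A disclination line has
infinite Dirichlet energy, and one way to admit it in the model is to let the
energy density grow subquadratically~\cite{BallBedford, CMS}. The prototype is
\begin{equation} \label{energy-p}
 I_p(\Q) := \frac{1}{p}\int_\Omega \abs{\nabla\Q}^p, \qquad 1<p<2.
\end{equation}

Let $\Omega$ be bounded and smooth, and let $\Q_0$ minimise~\eqref{energy-p}
among the maps in $W^{1,p}(\Omega, \, \PR)$ with a prescribed trace. By the work
of Hardt and Lin~\cite{HardtLin} and Luckhaus~\cite{Luckhaus}, the set
\[
 S(\Q_0) := \left\{x\in\Omega\colon \liminf_{\rho\to 0}\rho^{p-3}
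 \int_{B_\rho(x)}\abs{\nabla\Q_0}^p > 0\right\}
\]
is relatively closed, its Hausdorff dimension $\dim_{\HH}S(\Q_0)$ does not
exceed~$1$, and $\Q_0$ is continuous on its complement. Canevari and Orlandi
obtained the following refinement. (All balls in this paper are open.)

\begin{theorem}[{\cite[Theorem~1]{CO}}] \label{th:main}
 The set $S(\Q_0)$ has a relatively closed subset $\Sigma$ such that
 \begin{enumerate}[label=(\roman*)]
  \item $\dim_{\HH}(\Sigma\cap B) = 1$ whenever the ball $B$ meets $\Sigma$;
  \item $S(\Q_0)\cap B$ is finite whenever the ball $B$ satisfies
  $B\csubset\Omega\setminus\Sigma$.
 \end{enumerate}
\end{theorem}

They also showed that $\Q_0$ cannot be oriented near any point of $\Sigma$. Our
purpose is to give a simpler proof of these facts, and of their extension to
other energies and targets~\cite[Theorem~3.2]{CO}.

In~\cite{CO}, $\Sigma$ is the set of points near which $\Q_0$ is not a strong
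limit of smooth maps. Property~(i) is obtained by identifying $\Sigma$ with the
support of a flat chain with coefficients in $\pi_1(\PR)$, constructed
in~\cite{PakzadRiviere, CO1}, and applying White's results on flat
chains~\cite{White}. For~(ii), the map is lifted to $\Sp^2$ by approximation
(the equivalence of the two properties also uses~\cite{Bethuel}), and a
regularity result for sphere-valued minimisers is proved by blow-up.

The observation behind our proof is that the blow-up alone gives the whole
theorem, if it is applied to $\Q_0$ rather than to a lifting. We define $\Sigma$
to be the set of \emph{non-isolated points} of $S(\Q_0)$, so that (ii) is
immediate. At a point of $\Sigma$, two successive blow-ups give a non-constant
minimiser that depends only on the angle around an axis. The loop it describes
is not contractible, since otherwise its energy could be lowered. By Fubini's
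theorem, $\Q_0$ is then non-contractible on many small parallel circles. Each of
them bounds a disc that contains a singular point, and (i) follows. The only
object that we lift to the sphere is a single continuous loop.

The individual steps have precedents. Repeated blow-up is the mechanism of
Federer's dimension reduction, as used in~\cite{SchoenUhlenbeck, HardtLin}; see
also~\cite[Proposition~3.1]{Stern} for circle-valued maps. The deformation that
lowers the energy is the ``escape'' of Cladis and
Kl\'eman~\cite{CladisKleman}, and the resulting Lemma~\ref{lemma:escape} is a
three-dimensional form of~\cite[Lemma~16]{CMS}, which is used in~\cite{CO} too.
That a homotopically non-trivial cross-section forces singularities in nearby
slices is familiar for harmonic maps into $\Sp^2$~\cite{HardtLin90, MMS}. The
closest use of this idea is by Alper, Hardt and Lin~\cite[Lemma~4.2]{AHL}, for
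maps into a cone over $\PR$. Our contribution is to show that these steps
suffice for Theorem~\ref{th:main}. We use no result of~\cite{CO} or~\cite{CMS}.
We quote only the classical partial regularity theorem and Luckhaus'
interpolation lemma, on which \cite{CO} also relies. We do not reprove
\cite[Theorem~2.1]{CO}, a statement on the approximation of arbitrary Sobolev
maps, which our argument does not need.

Section~\ref{sect:slicing} contains the slicing argument. In
Section~\ref{sect:regularity} we carry out the blow-up for general energies and
for quotients of spheres, and prove Theorem~\ref{th:general}, of which
Theorem~\ref{th:main} is a special case.

\numberwithin{equation}{section}
\numberwithin{definition}{section}
\numberwithin{theorem}{section}

\section{Singularities enclosed by non-contractible loops}
\label{sect:slicing}

Let $\NN\subseteq\R^m$ be a compact smooth manifold without boundary, and let
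$1<p<2$. We write $B_\rho := B_\rho(0)\subseteq\R^3$.

\begin{definition}
 A map $w\colon\R^3\to\NN$ is \emph{cylindrical} if, in cylindrical coordinates
 $(r, \theta, z)$ around some line through the origin, $w = \gamma(\theta)$ with
 $\gamma\in W^{1,p}(\Sp^1, \, \NN)$. The continuous loop $\gamma$ is the
 \emph{profile} of~$w$.
\end{definition}

Such a map satisfies $\abs{\nabla w} = \abs{\gamma'(\theta)}/r$, and it belongs
to $W^{1,p}_{\loc}(\R^3, \, \NN)$ because $p<2$.

\begin{prop} \label{prop:slicing}
 Let $w$ be a cylindrical map whose profile is not contractible. There is
 $\delta>0$ such that the following holds for every
 $u\in W^{1,p}(B_3, \, \NN)$ with $\norm{u-w}_{W^{1,p}(B_3)}<\delta$.
 \begin{enumerate}[label=(\alph*)]
  \item If $u$ is continuous outside a relatively closed set $K\subseteq B_3$,
  then $\HH^1(K)>0$.
  \item If $q\geq 2$ and $\Pi\colon\Sp^q\to\NN$ is continuous, then no
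  $v\in W^{1,p}(B_3, \, \Sp^q)$ satisfies $u = \Pi\circ v$ a.e.
 \end{enumerate}
\end{prop}

\begin{proof}
 Let $\gamma$ be the profile. Since $\NN$ has a tubular neighbourhood, there is
 $\eta>0$ such that every loop in $\NN$ at uniform distance less than $\eta$
 from $\gamma$ is homotopic to $\gamma$. For a.e.
 $(r, z)\in T := (1, 2)\times(0, 1)$, the map $u(r, \cdot, z)$ agrees a.e.\ with
 a continuous loop $\gamma_{r,z}\in W^{1,p}(\Sp^1, \, \NN)$. Fubini's theorem and
 the embedding $W^{1,p}(\Sp^1)\hookrightarrow C^0(\Sp^1)$ give
 \[
  \int_T \norm{\gamma_{r,z}-\gamma}^p_{C^0(\Sp^1)}\d r\,\d z
  \leq C\norm{u-w}^p_{W^{1,p}(B_3)} < C\delta^p .
 \]
 Choose $\delta$ so that $C\delta^p = \eta^p$. Then $\gamma_{r,z}$ is not
 contractible for all $(r, z)$ in a set $A\subseteq T$ of positive area.

 For $(r, z)\in A$, the closed disc of radius $r$ at height $z$, centred on the
 axis and orthogonal to it, must meet $K$. Otherwise $u$ would be continuous on
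 this disc and would contract $\gamma_{r,z}$. Hence the orthogonal projection of
 $K$ onto the axis has positive length, which proves~(a).

 If $v$ were as in~(b), then for a.e. $(r, z)\in A$ the loop $\gamma_{r,z}$ would
 be the image under $\Pi$ of a continuous loop in $\Sp^q$. This is impossible,
 as $\Sp^q$ is simply connected.
\end{proof}

\section{Partial regularity of minimisers with values in quotients of spheres}
\label{sect:regularity}

Let $q\geq 2$, and let $\G$ be a finite group of isometries acting freely on
$\Sp^q$. Unlike~\cite{CO}, we do not require $\G$ to be abelian. The quotient
$\NN := \Sp^q/\G$ is embedded isometrically in $\R^m$, and the covering map
$\Pi\colon\Sp^q\to\NN$ is a local isometry. We fix $1<p<2$ and, as in~\cite{CO},
a function $\phi\in C^1[0, +\infty)\cap C^2(0, +\infty)$ such that
\begin{equation} \label{hp}
 \phi(0) = \phi'(0) = 0, \qquad \phi''>0 \ \textrm{ on } (0, +\infty), \qquad
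 M := \frac{1}{p}\,\sup_{t\geq 0}\abs{t\phi'(t)-p\phi(t)}<+\infty.
\end{equation}
Let $\Omega\subseteq\R^3$ be a bounded, smooth domain, let $u_0$ minimise
$\int_\Omega\phi(\abs{\nabla u})$ among the maps in $W^{1,p}(\Omega, \, \NN)$
with a prescribed trace, and set
\begin{equation} \label{singular}
 S(u_0) := \left\{x\in\Omega\colon \liminf_{\rho\to 0}\rho^{p-3}
 \int_{B_\rho(x)}\phi(\abs{\nabla u_0}) > 0\right\} \! .
\end{equation}
We take two results from the literature.
\begin{enumerate}[label=(R\textsubscript{\arabic*}), ref=R\textsubscript{\arabic*}]
 \item \label{R:reg} \emph{Partial regularity} (\cite{HardtLin} for
 $\phi(t) = t^p$, \cite{Luckhaus} in general). The set $S(u_0)$ is relatively
 closed in $\Omega$, $\dim_{\HH}S(u_0)\leq 1$, and $u_0$ is continuous on
 $\Omega\setminus S(u_0)$. There is $\varepsilon_0>0$ such that the lower limit
 in~\eqref{singular} is at least $\varepsilon_0$ at every point of $S(u_0)$.

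 \item \label{R:Luckhaus} \emph{Interpolation} (\cite[Lemma~1]{Luckhaus},
 composed with the nearest-point projection onto $\NN$). Let $(g_j)$ be bounded
 in $W^{1,p}(\partial B_R, \, \NN)$ and converge in $L^p$ to~$g$. Then there are
 $\lambda_j\searrow 0$ and, for large $j$, maps
 $h_j\in W^{1,p}(B_R\setminus \overline{B}_{(1-\lambda_j)R}, \, \NN)$ with trace
 $g_j$ on the outer sphere and $g(\cdot/(1-\lambda_j))$ on the inner one, such
 that $\int\abs{\nabla h_j}^p\to 0$.
\end{enumerate}

\begin{theorem} \label{th:general}
 Let $\Sigma$ be the set of non-isolated points of $S(u_0)$. Then $\Sigma$ is
 relatively closed in $\Omega$, and for every ball $B$ the following holds.
 \begin{enumerate}[label=(\roman*)]
  \item If $B$ meets $\Sigma$, then $\HH^1(\Sigma\cap B)>0$ and
  $\dim_{\HH}(\Sigma\cap B) = 1$.
  \item If $B\csubset\Omega\setminus\Sigma$, then $S(u_0)\cap B$ is finite.
  \item If $B\subseteq\Omega$ meets $\Sigma$, then no
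  $v\in W^{1,p}(B, \, \Sp^q)$ satisfies $u_0 = \Pi\circ v$ a.e.\ on $B$.
 \end{enumerate}
\end{theorem}

Theorem~\ref{th:main} is the case $q = 2$, $\G = \{\pm\mathrm{Id}\}$,
$\phi(t) = t^p/p$. Indeed, $\n\mapsto(\n\otimes\n-\mathbf{I}/3)/\sqrt{2}$ induces
an isometric embedding of $\Sp^2/\G$, and the factor $\sqrt{2}$ affects neither
minimality nor the singular set.

We first remove $\phi$ from the problem. By~\eqref{hp},
$\abs{(t^{-p}\phi(t))'}\leq pM\,t^{-p-1}$. Hence $t^{-p}\phi(t)$ has a limit
$\alpha$ at infinity and, integrating from $t$ to $+\infty$ as in~\cite{CO},
\begin{equation} \label{power}
 \abs{\phi(t)-\alpha t^p}\leq M \qquad\textrm{for all } t\geq 0.
\end{equation}
We have $\alpha>0$, because $\phi$ is non-negative and unbounded.

\begin{definition}
 Let $\Lambda\geq 0$ and let $U\subseteq\R^3$ be open. A map
 $u\in W^{1,p}_{\loc}(U, \, \NN)$ is a \emph{$\Lambda$-minimiser} if
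 \[
  \int_{B_\rho(x)}\abs{\nabla u}^p\leq\int_{B_\rho(x)}\abs{\nabla v}^p
  +\Lambda\rho^3
 \]
 for every $B_\rho(x)\csubset U$ and every $v\in W^{1,p}(B_\rho(x), \, \NN)$ with
 the same trace as $u$.
\end{definition}

By~\eqref{power}, $u_0$ is a $\Lambda$-minimiser with
$\Lambda = 2M\abs{B_1}/\alpha$. If $u$ is a $\Lambda$-minimiser, the rescaled map
$u^{x,\rho}(y) := u(x+\rho y)$ is a $\Lambda\rho^p$-minimiser. The theorem will
follow from Proposition~\ref{prop:slicing} and the next two statements.

\begin{prop} \label{prop:blowup}
 For every $x_0\in\Sigma$ there are points $y_i\to x_0$, radii $s_i\to 0$ and a
 non-constant cylindrical $0$-minimiser $w\colon\R^3\to\NN$ such that
 $u_0^{y_i,s_i}\to w$ strongly in $W^{1,p}(B_3)$.
\end{prop}

\begin{lemma} \label{lemma:escape}
 The profile of a non-constant cylindrical $0$-minimiser $w\colon\R^3\to\NN$ is
 not contractible.
\end{lemma}

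Proposition~\ref{prop:blowup} rests on the existence of tangent maps. This is
classical~\cite{SchoenUhlenbeck, Luckhaus}, but we include the usual argument so
that the case of a general $\phi$ is fully covered.

\begin{lemma} \label{lemma:tangent}
 Let $u$ be a $\Lambda$-minimiser in $U$, and let $x\in U$.
 \begin{enumerate}[label=(\alph*)]
  \item The function
  $F_u(x, \rho) := \rho^{p-3}\int_{B_\rho(x)}\abs{\nabla u}^p+2\Lambda\rho^p$ is
  non-decreasing for $0<\rho<\dist(x, \partial U)$. We call $\Theta_u(x)$ its
  limit as $\rho\to 0$.
  \item Every sequence $\rho_j\to 0$ has a subsequence along which
  $u^{x,\rho_j}$ converges strongly in $W^{1,p}_{\loc}(\R^3)$. The limit $w$,
  called a tangent map, is a $0$-minimiser with $y\cdot\nabla w(y) = 0$ a.e.\ and
  $\int_{B_1}\abs{\nabla w}^p = \Theta_u(x)$.
 \end{enumerate}
\end{lemma}

\begin{remark}
 A relatively closed subset of $S(u_0)$ that satisfies (i) consists of
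 non-isolated points, and one that satisfies (ii) contains them all. Thus our
 $\Sigma$ is the same set as the one in~\cite{CO}.
\end{remark}

\begin{remark}
 When $\G$ is trivial, (iii) forces $\Sigma = \emptyset$. The local finiteness of
 the singular set of sphere-valued minimisers~\cite[Proposition~3.3]{CO} is
 therefore a consequence of our argument, not an ingredient.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lemma:tangent}]
 (a) For a.e.~$\rho$, we compare $u$ with the $0$-homogeneous extension of its
 trace on $\partial B_\rho(x)$. With $\nabla_\tau$ the tangential gradient, this
 gives
 \[
  \int_{B_\rho(x)}\abs{\nabla u}^p\leq
  \frac{\rho}{3-p}\int_{\partial B_\rho(x)}\abs{\nabla_\tau u}^p+\Lambda\rho^3 .
 \]
 Since $3-p\leq 2p$, the locally absolutely continuous function $F_u(x, \cdot)$
 satisfies
 \begin{equation} \label{monotonicity}
  \frac{\d}{\d\rho}F_u(x, \rho)\geq\rho^{p-3}\int_{\partial B_\rho(x)}
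  \left(\abs{\nabla u}^p-\abs{\nabla_\tau u}^p\right)\geq 0.
 \end{equation}

 (b) Set $u_j := u^{x,\rho_j}$. By~(a),
 $\int_{B_R}\abs{\nabla u_j}^p\to R^{3-p}\,\Theta_u(x)$ for every $R>0$. After
 extraction, $u_j$ converges to some $w\in W^{1,p}_{\loc}(\R^3, \, \NN)$, weakly
 in $W^{1,p}_{\loc}$ and strongly in $L^p(\partial B_R)$ for a.e.~$R$. By Fatou's
 lemma, for a.e.~$R$ a further subsequence is bounded in
 $W^{1,p}(\partial B_R)$. Fix such an $R$, and let $v\in W^{1,p}(B_R, \, \NN)$
 have the same trace as $w$. Gluing $v(\cdot/(1-\lambda_j))$ to the map $h_j$
 from~\eqref{R:Luckhaus} gives a competitor for the
 $\Lambda\rho_j^p$-minimiser $u_j$. In the limit,
 \[
  \int_{B_R}\abs{\nabla w}^p\leq R^{3-p}\,\Theta_u(x)
  = \lim_{j\to\infty}\int_{B_R}\abs{\nabla u_j}^p\leq\int_{B_R}\abs{\nabla v}^p .
 \]
 Hence $w$ is a $0$-minimiser. The choice $v = w$ gives equality throughout, so
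 the convergence is strong and $F_w(0, R) = \Theta_u(x)$ for all $R$. Finally,
 \eqref{monotonicity} applied to $w$ shows that its radial derivative vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
 By~\eqref{power} and~\eqref{R:reg}, $\Theta_{u_0}\geq\varepsilon_0/\alpha$ on
 $S(u_0)$. Take $x_j\in S(u_0)\setminus\{x_0\}$ with $x_j\to x_0$, and set
 $\rho_j := \abs{x_j-x_0}$. Along a subsequence, $e_j := (x_j-x_0)/\rho_j$
 converges to a unit vector $e$, and $u_0^{x_0,\rho_j}$ converges to a tangent
 map $v$. For every $\sigma>0$, strong convergence and monotonicity give
 \[
  \sigma^{p-3}\int_{B_\sigma(e)}\abs{\nabla v}^p
  = \lim_{j\to\infty}\sigma^{p-3}\int_{B_\sigma(e_j)}
  \abs{\nabla u_0^{x_0,\rho_j}}^p
  = \lim_{j\to\infty}F_{u_0}(x_j, \sigma\rho_j)\geq\frac{\varepsilon_0}{\alpha}.
 \]
 Thus $\Theta_v(e)>0$, and any tangent map $w = \lim_i v^{e,\sigma_i}$ of $v$ at
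 $e$ is a non-constant $0$-minimiser.

 The identity $y\cdot\nabla v(y) = 0$ rescales to
 $(e+\sigma_i y)\cdot\nabla v^{e,\sigma_i}(y) = 0$, so $e\cdot\nabla w = 0$. We
 also have $y\cdot\nabla w(y) = 0$. In cylindrical coordinates around $\R e$,
 these equations say that $\partial_z w = \partial_r w = 0$, so $w$ is
 cylindrical.

 For fixed $i$, the maps $u_0^{x_0+\rho_je,\,\sigma_i\rho_j}$ converge to
 $v^{e,\sigma_i}$ in $W^{1,p}(B_3)$ as $j\to\infty$. It remains to take
 $y_i := x_0+\rho_{j(i)}e$ and $s_i := \sigma_i\rho_{j(i)}$, with $j(i)$ large
 enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:escape}]
 Suppose that the profile is contractible. Then it lifts to a non-constant closed
 loop $\gamma\in W^{1,p}(\Sp^1, \, \Sp^q)$. The map $\tilde{w} := \gamma(\theta)$
 is a $0$-minimiser with values in $\Sp^q$, because $\Pi$ takes competitors for
 $\tilde{w}$ to competitors for $w$ with the same energy.

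 We first identify $\gamma$. For a skew-symmetric matrix $A$ and
 $\zeta\in C^\infty_{\mathrm{c}}(\R^3)$, the gradient of
 $\exp(t\zeta A)\,\tilde{w}$ has norm
 $\abs{\nabla\tilde{w}+tA\tilde{w}\otimes\nabla\zeta}$. Differentiating the
 energy at $t = 0$ gives
 \[
  \int_{\R^3}r^{-p}\abs{\gamma'}^{p-2}(\gamma'\cdot A\gamma)\,
  \partial_\theta\zeta = 0,
 \]
 where the integrand is understood to be $0$ if $\gamma' = 0$. Taking $\zeta$ of
 the form $\chi(r, z)\,\xi(\theta)$, we see that the $2$-vector
 $\abs{\gamma'}^{p-2}\gamma\wedge\gamma'$ is constant a.e. Its norm is
 $\abs{\gamma'}^{p-1}$, so $\abs{\gamma'}$ is a constant $k>0$, and
 $\gamma\wedge\gamma'$ is a constant, non-zero $2$-vector. Therefore $\gamma$
 runs along a great circle with constant angular velocity $k$. As $\gamma$ is
 closed, $k\geq 1$.

 Since $q\geq 2$, there is a unit vector $\nu\in\R^{q+1}$ orthogonal to this
 circle. For a compactly supported Lipschitz function $f$, the competitor
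 $w_t := \cos(tf)\,\tilde{w}+\sin(tf)\,\nu$ satisfies
 \[
  \abs{\nabla w_t}^2 = \frac{k^2}{r^2}+t^2\abs{\nabla f}^2
  -\frac{k^2}{r^2}\sin^2(tf).
 \]
 By minimality and the concavity of $s\mapsto s^{p/2}$,
 \[
  0\leq\int_{\R^3}\left(\abs{\nabla w_t}^p-\abs{\nabla\tilde{w}}^p\right)
  \leq\frac{p}{2}\int_{\R^3}\left(\frac{k}{r}\right)^{p-2}
  \left(t^2\abs{\nabla f}^2-\frac{k^2}{r^2}\sin^2(tf)\right) \! .
 \]
 We divide by $t^2$, let $t\to 0$ and use $k\geq 1$, to obtain
 \begin{equation} \label{stability}
  \int_{\R^3}r^{-p}f^2\leq\int_{\R^3}r^{2-p}\abs{\nabla f}^2 .
 \end{equation}
 Take $f := \max\{1-r-\varepsilon\abs{z}, \, 0\}$ with $\varepsilon>0$. At each
 height $z$ where $\ell := 1-\varepsilon\abs{z}$ is positive, the radial
 integrals on the two sides of~\eqref{stability} are
 \[
  \int_0^\ell r^{1-p}(\ell-r)^2\,\d r = \frac{2\,\ell^{4-p}}{(2-p)(3-p)(4-p)},
  \qquad
  (1+\varepsilon^2)\int_0^\ell r^{3-p}\,\d r
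  = \frac{(1+\varepsilon^2)\,\ell^{4-p}}{4-p}.
 \]
 Hence $2\leq(1+\varepsilon^2)(2-p)(3-p)$. This is false for small
 $\varepsilon$, because $(2-p)(3-p)<2$ when $1<p<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
 Since $S(u_0)$ is relatively closed, so is $\Sigma$. If
 $B\csubset\Omega\setminus\Sigma$, the compact set $S(u_0)\cap\overline{B}$
 consists of isolated points and is therefore finite. This proves~(ii).

 Now let $x_0\in\Sigma\cap B$, and take $y_i$, $s_i$, $w$ from
 Proposition~\ref{prop:blowup}. By Lemma~\ref{lemma:escape}, the profile of $w$
 is not contractible. For large $i$ we have
 $B_{3s_i}(y_i)\subseteq B\cap\Omega$, and Proposition~\ref{prop:slicing} applies
 to $u_0^{y_i,s_i}$. Part~(b) gives~(iii), and part~(a) gives
 $\HH^1(S(u_0)\cap B)>0$. The set $S(u_0)\setminus\Sigma$ of isolated points is
 countable, so $\HH^1(\Sigma\cap B)>0$. Together with
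 $\dim_{\HH}S(u_0)\leq 1$, this proves~(i).
\end{proof}

\end{document}
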